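\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathbb H}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[The Neumann problem for the Monge-Amp\`ere equation]
{The Liouville property for the Neumann problem of the Monge-Amp\`ere equation in a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study convex solutions of $\det D^2u=1$ in a half-space with linear Neumann data, with no assumption at infinity. We prove that they are quadratic polynomials in dimensions three and four, and we construct smooth non-quadratic solutions in every dimension $n\ge7$. In all dimensions, we weaken the growth condition in the Liouville theorem of Jian and Tu.
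\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

In this paper, we show that the Liouville theorem for the Neumann problem of the Monge-Amp\`ere equation, with no condition at infinity, holds in dimensions three and four and fails from dimension seven on.

Write $x=(x',t)=(x_1,x'',t)\in\R^n$ and $\H=\{t>0\}$. The problem is
\begin{equation}\label{NP}
\det D^2u=1\quad\text{in }\H,\qquad u_t=ax_1\quad\text{on }\p\H .
\end{equation}
A \emph{solution} is a convex function $u\in C(\ov\H)$ that solves the equation in the Alexandrov sense and whose one-sided derivative $u_t(x',0)$ equals $ax_1$ for every $x'$. The viscosity solutions of \cite{JT1} have these properties by \cite[Lemma 3.2]{JT1}.

Entire convex solutions of $\det D^2u=1$ are quadratic polynomials by the theorem of J\"orgens, Calabi and Pogorelov \cite{J,Ca,P}. For quadratic Dirichlet data, Savin \cite{S} proved the analogous result in a half-space under a growth condition, and Le and Savin \cite{LS} classified the solutions in a planar quadrant. Problem \eqref{NP} is the blow-up limit of the oblique derivative problem, and its Liouville theorem underlies the boundary Schauder theory in \cite{JT2}. Jian and Tu \cite[Theorem 1.1]{JT1} proved that solutions of \eqref{NP} are quadratic if $n=2$, or if $a=0$, or if
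\begin{equation}\label{JT}
u(0,x'',0)=O(|x''|^2)\quad\text{as }|x''|\to\infty .
\end{equation}
Degenerate equations in the plane are treated in \cite{WZ}; see also the recent account in \cite[Section 1.1]{LLMZ}. To our knowledge, it has remained open in every dimension $n\ge3$ whether \eqref{JT} can be dropped.

The answer depends on the dimension.

\begin{thm}\label{T1}
Let $a\neq0$.
\begin{enumerate}
\item[(i)] If $n=3$ or $n=4$, then every solution of \eqref{NP} is a quadratic polynomial.
\item[(ii)] If $n\ge7$, then \eqref{NP} has a solution $u\in C^\infty(\ov\H)$ that grows at most linearly along a ray. In particular, $u$ is not a quadratic polynomial.
\end{enumerate}
\end{thm}

Thus some hypothesis at infinity is necessary in high dimensions. Our second result shows that \eqref{JT} can nevertheless be weakened.

\begin{thm}\label{T2}
Let $n\ge5$ and $a\ne0$. A solution of \eqref{NP} is a quadratic polynomial if one of the following holds:
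\begin{enumerate}
\item[(i)] $u(x)\ge|x|^\gamma$ for some $\gamma>1$ and all large $|x|$;
\item[(ii)] $u(0,x'',0)=O(|x''|^p)$ at infinity for some $2\le p<2+\frac4{n-4}$.
\end{enumerate}
\end{thm}

\begin{rem}
We do not settle the dimensions $n=5,6$ for solutions that satisfy neither hypothesis of Theorem \ref{T2}.
\end{rem}

Replacing $u$ by $u(x_1/a,ax_2,x_3,\dots,t)$, we assume from now on that $a=1$.

Our strategy comes from \cite[Section 4]{LS}. There, a global solution is identified through a boundary Harnack principle at infinity for a solution of the linearized equation that vanishes on the boundary. Non-quadratic solutions are then obtained by exhaustion between explicit barriers. In our setting $u_t-x_1$ and $t$ are two nonnegative solutions of the linearized equation that vanish on $\p\H$, and $u$ is quadratic exactly when their ratio is constant.

The difficulty is that $u$ is not known to resemble a quadratic polynomial at large scales. The boundary Harnack inequality of \cite{Le} needs quadratic separation on the boundary, which is not available here. We work instead with exact solutions of the linearized equation. These are variants of the function $u-\frac n2tu_t$ used in \cite[Section 3]{JT1}, built from $x\cdot\nabla u$, a function that plays a central role in the work of Collins and Tong \cite{CT}. The ratio can be nonconstant only if $u$ grows almost linearly on a large set of directions. In low dimensions the volume bound for sections leaves no room for this; a similar count appears in \cite{C2}. In dimension seven there is room, and we trap a solution below a ruled supersolution.

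Section \ref{S2} contains the barriers and a Phragm\'en-Lindel\"of estimate. In Section \ref{S3} we prove the boundary Harnack principle for solutions that grow faster than linearly. Section \ref{S4} completes the proofs of Theorems \ref{T1}(i) and \ref{T2}. The example is constructed in Section \ref{S5}.

\section{Sections and a Phragm\'en-Lindel\"of estimate}\label{S2}

In this section, we bound $(u_t-x_1)/t$ in terms of the shape of the large sections of a solution $u$. In Sections \ref{S2}--\ref{S4}, the constants $c,C$ may depend on $n$ and $u$, but not on the height $H$ of the section. Dependence on a point $x_0$ is always displayed.

\subsection{Standard facts}
Let $u\in C(\ov\H)$ be convex, with $\det D^2u$ equal to a constant in $[1/M,M]$, and let $\ell$ be affine. We use the following results, whose constants depend only on $n$ and $M$; see \cite{C1} and \cite{F}.
\begin{enumerate}
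\item[(F1)] If $|u-\ell|\le H$ on a convex set $E\subset\ov\H$, then $|E|\le CH^{n/2}$.
\item[(F2)] Let $\Sigma=\{u<\ell\}$ be nonempty, bounded and disjoint from $\p\H$. Let $D=\max(\ell-u)$, and let $(\tau_0,\tau_1)$ be the range of $t$ on $\Sigma$. Then $|\Sigma|\ge cD^{n/2}$, and Alexandrov's estimate gives $\ell-u\le CD\big(\frac{\tau_1-t}{\tau_1-\tau_0}\big)^{1/n}$ in $\Sigma$.
\item[(F3)] If $\ell$ supports $u$ and $\{u=\ell\}$ has more than one point, then this set has no extreme point in $\H$.
\item[(F4)] If $\ell$ supports $u$ at $Q$ and $\{u\le\ell+1/M\}$ is a compact subset of $\H\cap B_M$, then $u$ is smooth in $B_c(Q)$, where $cI\le D^2u\le CI$ and $|D^3u|\le C$.
\end{enumerate}

Now let $u$ be a solution of \eqref{NP}. By (F1), the sublevel sets of $u-\ell$ are bounded for each supporting plane $\ell$. Hence $u$ is strictly convex in $\H$ by (F3), and smooth in $\H$ by (F4). Set
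$$\rho:=u_t-x_1,\qquad\theta:=\rho/t .$$
By convexity $\rho\ge0$, and $\nabla u$ is bounded on bounded subsets of $\H$. As $t\to0$, $\rho$ decreases to $0$, locally uniformly by Dini's theorem.

At each boundary point $x_0$, a limit of tangent planes at $x_0+te_n$ is a supporting plane whose $t$-slope is $u_t(x_0)$. At the origin this slope is zero. After subtracting that plane, we may assume
$$u\ge0,\qquad u(0)=0 .$$
Then $u\ge c|x|-C$, because the sublevel sets are bounded.

\begin{lemma}\label{const}
If $\theta$ is constant, then $u$ is a quadratic polynomial.
\end{lemma}
\begin{proof}
We have $u=u(x',0)+x_1t+\theta t^2/2$. The Hessian is independent of $t$, so this formula defines an entire convex solution, and the J\"orgens-Calabi-Pogorelov theorem applies.
\end{proof}

Let $L=u^{ij}\p_{ij}$, where $(u^{ij})=(D^2u)^{-1}$, and put
$$\Psi:=x\cdot\nabla u,\qquad u^*:=\Psi-u=\sup_{\xi\in\ov\H}\big(\xi\cdot\nabla u-u(\xi)\big)\ge0 .$$
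For a linear function $l$ and a vector $\xi$, differentiation of the equation gives
\begin{equation}\label{ident}
Ll=Lu_\xi=0,\qquad L(l\,u_\xi)=2\,l(\xi),\qquad L\Psi=2n .
\end{equation}
In particular $L\rho=0$.

\subsection{Sections and barriers}
For large $H$, define
$$S=S_H:=\{x\in\ov\H:u\le H\},\qquad T:=\max_St,\qquad R=R(H):=H/T .$$
Convexity gives $S_{\lambda H}\subset\lambda S_H$ for $\lambda\ge1$. Hence $R$ is nondecreasing and $\diam S\le CH$. Also $T\to\infty$ as $H\to\infty$.

Let $\|\cdot\|$ be the norm with unit ball $K:=S-S$. Its dual norm $\|\cdot\|^*$ measures the oscillation of a linear function on $S$. Let $b$ be the center of mass of $S$. Then
\begin{equation}\label{center}
\|x\|\le1+\frac{u(x)}H,\qquad b+\frac1{n+1}K\subset S,\qquad\frac T{n+1}\le b_n\le T .
\end{equation}
Our barriers are
$$\Lambda:=2-\frac{b\cdot\nabla u}H,\qquad\Gamma:=\Psi+\frac{nH}{b_n}\,t\Lambda .$$
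By \eqref{ident},
$$L\Lambda=0,\qquad L(t\Lambda)=-2b_n/H<0,\qquad L\Gamma=0 .$$
Taking $\xi\in b+K/(n+1)$ in the formula for $u^*$, we find
\begin{equation}\label{grad}
\|\nabla u\|^*\le(n+1)(u^*-H+H\Lambda).
\end{equation}
The open set $D_H:=\{x\in\H:\Psi<H\}$ lies in $S$, and $u^*\le H$ on it. Therefore
\begin{equation}\label{DH}
\|\nabla u\|^*\le(n+1)H\Lambda,\qquad\Lambda\ge0,\qquad\Gamma\ge\Psi+nR\,t\Lambda\quad\text{on }\ov{D_H}\cap\H .
\end{equation}

Fix $x_0=(x_0',t_0)\in\H$. From \eqref{grad} and $|b|\le CH$ we get, for large $H$,
\begin{equation}\label{base}
\tfrac12\le\Lambda(x_0)\le C(x_0),\qquad\Gamma(x_0)\le\Psi(x_0)+n(n+1)R\,t_0\Lambda(x_0)\le C(x_0)R .
\end{equation}
Moreover, $\Lambda(x_0)\to2$ along any sequence of heights for which $|b|=o(H)$.

\begin{lemma}\label{PL}
Let $\mu\in\R$, $z=x_1+\mu t$ and $\kappa=\|e_n\|+\|z\|^*/H$. Then
$$|\rho-\mu t|\le(n+1)\kappa\,\Gamma\quad\text{in }\{\Lambda>0\}.$$
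\end{lemma}
\begin{proof}
Let $\psi=\rho-\mu t=u_t-z$. By \eqref{center} and \eqref{grad},
$$|\psi|\le\|e_n\|\,\|\nabla u\|^*+\|z\|^*\|x\|\le(n+1)\kappa(\Psi+H\Lambda).$$
This gives the inequality on $\{\Lambda=0\}$ and on $\{\Lambda\ge0,\ t\ge b_n\}$. It also holds in the limit $t\to0$. Since $L\psi=L\Gamma=0$, the maximum principle reduces the lemma to checking it for large $|x|$ in $\{\Lambda>0,\ t<b_n\}$.

In this set $\Gamma\ge u+u^*\to\infty$, while $-\psi\le|\mu|b_n$. For every $N$,
$$u^*\ge N|\nabla_{x'}u|-\max_{|\xi'|\le N}u(\xi',0).$$
Together with $b\cdot\nabla u<2H$, this yields $u_t\le\kappa u^*+C_H$ with $C_H$ independent of $x$. Hence $\psi\le\kappa(u^*+u+H)+C_H$, and so $|\psi|\le2\kappa\Gamma$ for large $|x|$.
\end{proof}

Let
$$d=d(H):=\min_{\mu\in\R}\|x_1+\mu t\|^*$$
be the width of $S$ in the $x_1$-direction, up to shears.

\begin{corollary}\label{thin}
We have $\|e_n\|\le C/\sqrt T$. If $R/\sqrt T\to0$ and $d/T\to0$ along a sequence $H\to\infty$, then $u$ is a quadratic polynomial.
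\end{corollary}
\begin{proof}
Let $\xi=b/b_n=(\xi',1)$ and $s=\sqrt T\le b_n$. Then $s\xi\in S$ and $|\xi_1|\le CR$. Since $\rho\ge0$,
$$u(s\xi',0)\le u(s\xi)-s^2\xi_1\le CH .$$
Thus both $s\xi$ and $(s\xi',0)$ lie in $CS$, which gives $\|se_n\|\le C$.

Let $\mu_H$ attain the minimum defining $d$. Lemma \ref{PL} and \eqref{base} give
$$|\theta(x_0)-\mu_H|\le C(x_0)\big(R\|e_n\|+d/T\big)\to0$$
for every $x_0$. Hence $\theta$ is constant, and Lemma \ref{const} applies.
\end{proof}

We end this section with a way to pass from a fixed point to a large scale.

\begin{lemma}\label{select}
Let $\Phi\ge0$ be smooth on $\ov{D_H}\cap\H$ with $L\Phi\le0$. If $x_0\in D_H$ and $\Phi(x_0)>0$, then there is $Q\in\p D_H\cap\H$ such that
$$\Psi(Q)=H,\qquad \frac{\Phi(Q)}{t(Q)}\le2\,\frac{\Phi(x_0)}{t_0}.$$
\end{lemma}
\begin{proof}
Otherwise the maximum principle gives $\Phi\ge2\Phi(x_0)t/t_0$ in $D_H$, which is false at $x_0$.
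\end{proof}

\section{A boundary Harnack principle at infinity}\label{S3}

In this section, we treat the solutions for which $R$ grows at a definite rate along a sequence of scales.

\begin{propo}\label{fast}
If $\limsup_{H\to\infty}R(2H)/R(H)>1$, then $u$ is a quadratic polynomial.
\end{propo}
\begin{proof}
Let $H\to\infty$ along a sequence with $R(H)\ge(1+\eps_0)R(H/2)$ for some $\eps_0>0$. Since $R$ is monotone, $R\to\infty$.

\medskip\noindent
{\it Step 1: $|S|\ge cH^{n/2}$.} If $u(x)>H$, then $Hx/u(x)\in S$, and so $u(x)\ge Rt$. Hence $\{u<Rt\}$ is contained in $S$, and it does not meet $\p\H$. At a highest point of $S_{H/2}$ we have $Rt-u\ge\eps_0H/2$. The claim follows from (F2).

\medskip\noindent
{\it Step 2: $\diam S=o(H)$.} Let $Y$ be the set of $y\in\R^{n-1}$ such that $u\ge y\cdot x'-C_y(1+t)$ for some $C_y$. It is convex, and it contains a neighborhood of $0$ and all values of $\nabla_{x'}u$. If $Y=\R^{n-1}$, then $u\ge N|x'|-C_N(1+t)$ for all $N$, and the claim follows from $T=o(H)$.

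Otherwise, choose $y_0\in\p Y$ and an outer unit normal $e$ to $Y$ at $y_0$. Then $u_e\le e\cdot y_0$. For $\eps\in(0,1)$, put
$$\ell=(1-\eps)y_0\cdot x',\qquad E=S+[0,H/\eps]\,e .$$
On $E$ we have $u-\ell\le CH$, with $C$ independent of $\eps$. Since $(1-\eps)y_0\in Y$, we also have $u-\ell\ge-C_\eps(1+T)\ge-H$ on $E$ for large $H$. By (F1) and Step 1,
$$CH^{n/2}\ge|E|\ge\frac{H}{\eps\diam S}\,|S|\ge\frac c\eps H^{n/2}.$$
This is impossible for small $\eps$.

\medskip\noindent
{\it Step 3: Interior estimates.} Let $\phi\ge0$ solve $L\phi=0$ in $\H$. We claim that
\begin{equation}\label{har}
\phi(b)\le C_M\phi(Q)\quad\text{if }Q\in S,\quad t(Q)\ge T/M,\quad\|\nabla u(Q)\|^*\le MH,
\end{equation}
and that
\begin{equation}\label{rhob}
H\|e_n\|+\|x_1\|^*\le C\rho(b).
\end{equation}

Choose a linear map $A$ preserving $\H$ with $B_1\subset A^{-1}K\subset B_n$, and let $\tilde u(x)=u(Ax)/H$. By (F1) and Step 1, $\det D^2\tilde u$ is a constant in $[c,C]$. We work in these coordinates, keep the names of points and sets, and let constants depend on $M$.

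Consider a point $Q$ with $|Q|\le C$, $t(Q)\ge c$ and $|\nabla\tilde u(Q)|\le C$. Let $v\ge0$ be $\tilde u$ minus its tangent plane at $Q$. Then $v\le C_1$ on $S$ for some $C_1\ge1$. The convex set $\{v\le C_1\}$ contains a ball of radius $c$ and has bounded volume by (F1). It therefore lies in $B_C$.

Put $m(\tau)=\min_{x'}v(x',\tau)$ and $\bar m(\tau)=\max_{[0,\tau]}m$. The function $m$ is convex, $m(t(Q))=0$, and $\bar m(C)\ge1$. For a small $\eta\in(0,1)$ we have
\begin{equation}\label{dbl}
\bar m((1+\eta)\tau)\le4\bar m(\tau)\quad\text{for all }\tau>0.
\end{equation}
Indeed, suppose this fails, and let $\tau_1=(1+\eta)\tau$. Let $l$ be the affine function that agrees with $m$ at $0$ and $\tau_1$. On $\{v<l(t)\}$, the range of $t$ is $(0,\tau_1)$ and $l-v\le m(\tau_1)$. On the other hand, $(l-m)(\tau)\ge m(\tau_1)/4$. Now (F2) gives $1/4\le C\eta^{1/n}$, which is false for small $\eta$.

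Iterating \eqref{dbl}, we get $m(0)=\bar m(t(Q))\ge c$. By (F4), in $B_c(Q)$ we have $cI\le D^2\tilde u\le CI$ and $|D^3\tilde u|+\tilde u\le C$.

This applies to the point $Q$ in \eqref{har}, and to $b$ by \eqref{center}. By convexity, $0\le\tilde u\le C$ in a $c$-neighborhood of the segment $[Q,b]$, so it applies to every point of that segment. The classical Harnack inequality now gives \eqref{har}.

In the original coordinates, the gradient estimate for the nonnegative solution $\rho$ reads
$$u_{nn}+u^{11}=u^{ij}\rho_i\rho_j\le C\rho^2/H\quad\text{at }b .$$
Since $u_{\xi\xi}(b)$ is comparable to $H\|\xi\|^2$ for all $\xi$, this is \eqref{rhob}.

\medskip\noindent
{\it Step 4: Conclusion.} Let $\phi>0$ solve $L\phi=0$ in $\H$, and fix $x_0\in\H$. Set
$$\Phi=\frac{t_0}{\phi(x_0)}\,\phi+\frac\Gamma R .$$
By \eqref{base} and Step 2, $\Phi(x_0)\le Ct_0$ for large $H$, with $C$ independent of $x_0$. Let $Q$ be the point given by Lemma \ref{select}. By \eqref{DH},
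$$t(Q)\ge cT,\qquad\Lambda(Q)\le C,\qquad\|\nabla u(Q)\|^*\le CH,\qquad\phi(Q)\le CT\phi(x_0)/t_0 .$$
Hence \eqref{har} gives
\begin{equation}\label{hopf}
\frac{\phi(b)}{b_n}\le C\,\frac{\phi(x_0)}{t_0}\quad\text{for all large $H$ in the sequence},
\end{equation}
with $C$ independent of $\phi$ and $x_0$. By the strong maximum principle, this holds for all solutions $\phi\ge0$.

Take $\phi=\rho$ and use \eqref{rhob}. For $\mu=0$, the constant in Lemma \ref{PL} satisfies $\kappa R\le C\theta(x_0)$. Applying that lemma at a point $x$ and letting $H\to\infty$, we obtain $\theta(x)\le C\theta(x_0)$. Thus $\theta$ is bounded.

Now apply \eqref{hopf} to $\rho-(\inf\theta)t$ and to $(\sup\theta)t-\rho$. Since $x_0$ is arbitrary, $\theta(b)$ converges both to $\inf\theta$ and to $\sup\theta$. So $\theta$ is constant.
\end{proof}

\section{Proof of the Liouville theorems}\label{S4}

In this section, we prove Theorems \ref{T1}(i) and \ref{T2}. By Proposition \ref{fast} we may assume
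\begin{equation}\label{slow}
R(2H)/R(H)\to1,\qquad\text{and hence}\qquad R=H^{o(1)} .
\end{equation}
In particular $R/\sqrt T\to0$. By Corollary \ref{thin}, $u$ is quadratic as soon as $\liminf d/T=0$.

\begin{lemma}\label{vol}
Let $V(H)$ be the $(n-2)$-dimensional measure of $S\cap\{x_1=t=0\}$. Then
$$\frac dT\le\frac{CR^2H^{n/2-2}}{V(H)} .$$
\end{lemma}
\begin{proof}
Choose $\mu$ so that $x_1+\mu t$ vanishes at a highest point of $S$. At some other point of $S$ we have $|x_1+\mu t|\ge d/2$. The projection of $S$ to the $(x_1,t)$-plane therefore contains a triangle of area at least $Td/4$. By the Rogers-Shephard inequality \cite{RS}, the area of this projection times $V(H)$ is at most $\binom n2|S|$. Now use (F1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Under (i) we have $T\le CH^{1/\gamma}$, so \eqref{slow} cannot hold. Under (ii) we have $V(H)\ge cH^{(n-2)/p}$ with $(n-2)/p>n/2-2$. Then $d/T\to0$ by Lemma \ref{vol} and \eqref{slow}.
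\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
If $n=3$, Lemma \ref{vol} gives $d/T\le CR^2H^{-1/2}\to0$, and we are done.

The case $n=4$ is borderline. We may assume that
\begin{equation}\label{wide}
d\ge\delta T\quad\text{for some $\delta>0$ and all large }H .
\end{equation}
Since $V(H)\to\infty$, Lemma \ref{vol} shows that $R\to\infty$. Let
$$\mu=\inf\theta,\qquad z=x_1+\mu t,\qquad\psi=\rho-\mu t=u_t-z\ge0 .$$
If $\psi\equiv0$, Lemma \ref{const} applies. We assume $\psi>0$ and derive a contradiction, letting $H$ run over the powers of $2$.

\medskip\noindent
{\it Step 1: The sections lie close to a fixed plane.} We show that
\begin{equation}\label{plane}
H\|e_n\|\le CR^4,\qquad|b|\le C(|b_1|+T).
\end{equation}
Let $a_1\ge\dots\ge a_4$ be the semi-axes of the John ellipsoid of $K$, and let $\Pi_H$ be the plane spanned by the two longest axes. We have $a_4\ge c$, $a_1\le CH$, and $a_1a_2a_3a_4\le CH^2$ by (F1). The triangle in the proof of Lemma \ref{vol} and \eqref{wide} give $a_1a_2\ge cT^2$. Hence
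$$a_2\ge cH/R^2,\qquad a_3\le CR^2 .$$

Since $S_H\subset S_{2H}$, the angle between $\Pi_H$ and $\Pi_{2H}$ is at most $CR^4/H$. By \eqref{slow}, $R(2^jH)\le2^{j/8}R(H)$ for large $H$ and all $j\ge0$. So $\Pi_H$ converges to a plane $\Pi$, and the angle between $\Pi_H$ and $\Pi$ is at most $CR^4/H$.

By Corollary \ref{thin}, $\dist(e_n,\Pi_H)\le Ca_3\|e_n\|\to0$, so $e_n\in\Pi$. It follows that
$$\|e_n\|\le\frac1{a_2}+\frac{\dist(e_n,\Pi_H)}{a_4}\le\frac{CR^4}H .$$
Moreover, $S$ lies within distance $CR^4=o(T)$ of $\Pi$. By \eqref{wide}, $x_1$ does not vanish identically on $\Pi$. Thus $(x_1,t)$ are linear coordinates on $\Pi$, and \eqref{plane} follows.

\medskip\noindent
{\it Step 2: Two consequences.} By \eqref{DH} and \eqref{plane},
\begin{equation}\label{ut}
|u_t|\le P\Lambda\quad\text{in }D_H,\qquad\text{where }P=CR^4 .
\end{equation}
On $b+K/(2n+2)$ we have $\|\nabla u\|^*\le CH$ by \eqref{center}, and so $z\le u_t\le CR^4$. The maximum of $z$ on this set is $z(b)+\|z\|^*/(2n+2)$. In view of \eqref{wide}, for large $H$,
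\begin{equation}\label{omega}
\omega:=-z(b)\ge c\,T .
\end{equation}

\medskip\noindent
{\it Step 3: An intermediate point.} Fix $x_0\in\H$, and put $\eps=\psi(x_0)/t_0$ and $N=12\Lambda(x_0)$. Let $H'=R^6<H$, and let $\Gamma'$ be the barrier $\Gamma$ at height $H'$. Apply Lemma \ref{select} in $D_{H'}$ to
$$\Phi=\frac\psi\eps+\frac{t\Lambda}{\Lambda(x_0)}+\frac{t_0\,\Gamma'}{\Gamma'(x_0)},\qquad\Phi(x_0)=3t_0 .$$
Using \eqref{base}, we obtain a point $Q$ with
$$\psi(Q)\le6\eps\,t(Q),\qquad\Lambda(Q)\le N/2,\qquad R^6=\Psi(Q)\le C(x_0)R(H')\,t(Q).$$
By \eqref{slow}, $R(H')=R^{o(1)}$. Hence, for large $H$,
\begin{equation}\label{Q}
\Psi(Q)\le R\,t(Q)/4,\qquad t(Q)\ge4R^5 .
\end{equation}

\medskip\noindent
{\it Step 4: Conclusion.} In $D':=D_H\cap\{\Lambda<N\}$, consider
$$G=\Lambda\,(NP-z)+\frac{\omega}{nH}\,\Psi+\frac\omega{nT}\,t\Big(\frac\Lambda N-1\Big).$$
By \eqref{ident}, $L(-\Lambda z)=2z(b)/H=-2\omega/H$. This cancels the contribution of the second term, so $LG\le0$.

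The first term of $G$ is nonnegative, because $z\le u_t\le NP$ by \eqref{ut}. The sum of the other two terms is nonnegative where $\Psi=H$, where $\Lambda=N$, and in the limit $t\to0$. Therefore $G\ge0$ in $D'$.

At $Q$ we have $-z\le\psi+NP$. So $G(Q)\ge0$ and \eqref{Q} give
$$\frac{\omega}{4nT}\,t(Q)\le\frac N2\big(2NP+6\eps\,t(Q)\big).$$
Since $P/t(Q)\to0$, we conclude that
\begin{equation}\label{final}
\frac\omega T\le C\,\Lambda(x_0)\,\frac{\psi(x_0)}{t_0}+o(1)\quad\text{as }H\to\infty,
\end{equation}
with $C$ independent of $x_0$.

For one fixed $x_0$, \eqref{final} and \eqref{base} give $\omega\le CT$, and hence $|b_1|\le CT$. By \eqref{plane}, $|b|\le CT=o(H)$. Consequently $\Lambda(x_0)\to2$ for every $x_0$. Now \eqref{omega} and \eqref{final} show that $\psi(x_0)/t_0\ge c>0$ for every $x_0$. This contradicts the definition of $\mu$.
\end{proof}

\section{Construction of a non-quadratic solution}\label{S5}

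In this section, we prove Theorem \ref{T1}(ii). We first construct two ordered barriers in dimension seven, and then a smooth solution between them.

\subsection{The barriers}

\begin{propo}\label{barriers}
For $n=7$, there are convex functions $\un u\le\ov u$ in $C^\infty(\ov\H)$ such that
\begin{equation}\label{subsuper}
\det D^2\ov u<1\le\det D^2\un u\quad\text{in }\ov\H,\qquad\ov u_t\le x_1\le\un u_t\quad\text{on }\p\H,
\end{equation}
and $\ov u$ is affine along a ray.
\end{propo}
\begin{proof}
Write $x'=(\xi,X)\in\R^2\times\R^4$. After a unimodular change of the variables $\xi$, we may replace $x_1$ in \eqref{subsuper} by $\xi_1+\xi_2$.

We prescribe the Legendre transforms of the barriers in $x'$. Let $Y=(0,\infty)^2$, and let $v(y,\zeta,t)$ be smooth on $Y\times\R^4\times[0,\infty)$ and concave in $t$. Assume that, for each $t$, the function $v(\cdot,t)$ has positive definite Hessian, is superlinear, and tends to $+\infty$ on $\p Y\times\R^4$. Then
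$$U(\xi,X,t)=\sup_{y,\zeta}\big(\xi\cdot y+X\cdot\zeta-v(y,\zeta,t)\big)$$
is smooth and convex on $\ov\H$. With $\p:=\p_{y_1}+\p_{y_2}$, at corresponding points we have
\begin{equation}\label{leg}
\det D^2U=\frac{-v_{tt}}{\det D^2_{y,\zeta}v},\qquad U_t-(\xi_1+\xi_2)=-(v_t+\p v).
\end{equation}

\medskip\noindent
{\it Step 1: Definitions.} Let $f(s)=s^{-1/4}+s^{-1}$ and $\sigma=y_1+y_2$. Set
$$G=\sigma\log\sigma+f(y_1)+f(y_2),\qquad v_0(y,t)=G-t\,\p G .$$
With $\mathbf 1=(1,1)$,
$$D^2_yv_0=\Big(\frac1\sigma+\frac{2t}{\sigma^2}\Big)\mathbf 1\otimes\mathbf 1+\operatorname{diag}\big(f''(y_i)-tf'''(y_i)\big)>0 .$$
The function $v_0(\cdot,t)$ is superlinear and tends to $+\infty$ on $\p Y$. Also $(v_0)_t+\p v_0=0$ at $t=0$. Next, define
$$h=h_1+h_2,\qquad h_i=f(y_i)\Big(1+\frac t{4y_i}\Big)^{8/9},\qquad W(\zeta,h)=9h+\big(|\zeta|^2+h^{15/8}\big)^{8/15},$$
$$v(y,\zeta,t)=v_0(y,t)+W(\zeta,h(y,t)).$$
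Direct differentiation gives
\begin{equation}\label{W}
9\le W_h\le10,\qquad0\le hW_{hh}\le1,\qquad0<D^2_\zeta W\le2h^{-7/8}I .
\end{equation}

The function $h$ is log-convex in $y$, because sums, products and positive powers of log-convex functions are log-convex. Hence $h^{15/16}$ is convex in $y$, and so
$$W=9h+|(\zeta,h^{15/16})|^{16/15}$$
is convex in $(y,\zeta)$. Since $D_y^2v_0>0$ and $D^2_\zeta W>0$, it follows that $D^2_{y,\zeta}v>0$. The two growth assumptions above also hold for $v$.

\medskip\noindent
{\it Step 2: The interior inequality.} By symmetry assume $y_1\le y_2$. Put $F=f(y_1)$ and $\tau=1+t/y_1$.

We have $(h_i)_t^2/h_i=-8(h_i)_{tt}$, so $h_t^2/h\le-8h_{tt}$ by the Cauchy-Schwarz inequality. With \eqref{W}, this gives
\begin{equation}\label{vtt}
-v_{tt}=-W_hh_{tt}-W_{hh}h_t^2\ge-h_{tt}\ge cFy_1^{-2}\tau^{-10/9}.
\end{equation}
Log-convexity gives $\nabla_yh\otimes\nabla_yh\le hD^2_yh$. Hence
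$$D^2_yv\le D_y^2v_0+11D^2_yh\le C\tau\big(Fy_1^{-2}I+y_1^{-1}\mathbf 1\otimes\mathbf 1\big).$$
By considering $s\le1$ and $s\ge1$ separately, one checks that $f(s)s^{-2}+s^{-1}\le Cf(s)^{7/2}$. Therefore
$$\det D^2_yv\le C\tau^2F^{9/2}y_1^{-2}.$$
Since $h\ge cF\tau^{8/9}$, \eqref{W} gives
$$\det D^2_\zeta v\le CF^{-7/2}\tau^{-28/9}.$$
The determinant of a positive definite matrix is at most the product of the determinants of its diagonal blocks. Using \eqref{vtt}, we obtain
\begin{equation}\label{det}
\det D^2_{y,\zeta}v\le CFy_1^{-2}\tau^{-10/9}\le C_0(-v_{tt}).
\end{equation}

\medskip\noindent
{\it Step 3: The boundary inequality.} Since $sf'(s)\le-f(s)/4$, at $t=0$ we have
\begin{equation}\label{bdry}
v_t+\p v=W_h\sum_{i=1}^2\Big(\frac29\,\frac{f(y_i)}{y_i}+f'(y_i)\Big)<0 .
\end{equation}

\medskip\noindent
{\it Step 4: Conclusion.} Let $\lambda=C_0^{-1/8}$, and let $\un u$ be the transform of $v(y,\lambda\zeta,t)$. By \eqref{leg}, \eqref{det} and \eqref{bdry}, it satisfies its two inequalities in \eqref{subsuper}.

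Let $\ov u$ be the transform of $v_0(y,t)+|\lambda\zeta|^{16/15}$. Since $W\ge|\zeta|^{16/15}$, we have $\un u\le\ov u$. Moreover,
$$\ov u=U_0(\xi,t)+c_1|X|^{16},$$
where $U_0$ is the transform of $v_0$ in $y$ and $c_1>0$. So $\ov u$ is smooth and convex. As $v_0$ is affine in $t$, the analogue of \eqref{leg} for $U_0$ gives $\det D^2\ov u=0$, and $\ov u_t=\xi_1+\xi_2$ on $\p\H$. Finally, for each fixed $y$, the function $\ov u$ is affine along the ray $t\mapsto(\nabla_yv_0(y,t),0,t)$.
\end{proof}

\subsection{A solution between the barriers}

\begin{propo}\label{exist}
Let $\un u\le\ov u$ be convex functions in $C^\infty(\ov\H)$ that satisfy \eqref{subsuper}. Then there is a solution $u\in C^\infty(\ov\H)$ of \eqref{NP} with $\un u\le u\le\ov u$.
\end{propo}

The proof follows the scheme of Lions, Trudinger and Urbas \cite{LTU}. Their theorem requires a uniformly convex domain, so we give the details. We use two known results.
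\begin{enumerate}
\item[(F5)] Suppose that $u$ is smooth, $\log\det D^2u=F$ in a half-ball, and $u_t$ is affine on its flat side. If $cI\le D^2u\le CI$ and $\|u\|_{C^1}+\|F\|_{C^2}\le C$, then $u$ satisfies a $C^{2,\alpha}$ estimate in smaller half-balls \cite{LT}. The corresponding interior estimate holds by the Evans-Krylov theorem \cite{GT}.
\item[(F6)] Suppose that $u$ is smooth and convex with $\det D^2u=1$. Let $\eta=\ell-u$ with $\ell$ affine, and let $e$ be a unit vector. At an interior local maximum of $\eta\,u_{ee}\exp(\eta_e^2/2)$ where $\eta>0$, this function is bounded in terms of $n$ and $|\eta_e|$. This is Pogorelov's computation; see \cite{P,F}.
\end{enumerate}
The following lemma uses a barrier of the type in \cite[Section 3]{JT1}.

\begin{lemma}\label{normal}
Let $u$ be smooth and convex on $\R^{n-1}\times[0,1]$, with $\log\det D^2u=F$. Let $\ell$ be its tangent plane at $x_0\in\p\H$, and assume that $O=\{u\le\ell+1\}$ is bounded. Let $\phi$ be smooth, vanish on $\p\H$, and satisfy
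$$|\nabla u|+|F_t|+|\phi|+|L\phi|\le M\quad\text{in }O,$$
where $M\ge1$. Then $|\phi(x_0+te_n)|\le C(n,M)\,t$ for $0\le t\le\delta:=1/(2M)$.
\end{lemma}
\begin{proof}
In $O\cap\{t\le\delta\}$, consider
$$\beta=u-\ell+(n+1)\,t\,(M+1-u_t)\ge0 .$$
Since $Lu=n$ and $L(tu_t)=2+tF_t\ge1$, we have $L\beta\le-1$. Also $\beta\ge\delta$ on the part of the boundary where $t>0$. Hence $|\phi|\le(M/\delta)\beta$. Finally, for $t\le\delta$ the point $x_0+te_n$ lies in $O$, and $\beta(x_0+te_n)\le Ct$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
Write $B_r^+=B_r\cap\ov\H$.

\medskip\noindent
{\it Step 1: A periodic problem.} Fix $k\ge2$ and let $\mathcal M=(\R^{n-1}/10k\mathbb Z^{n-1})\times[0,5k]$. Put
$$q=A(|x|^2-9k^2)+x_1t .$$
Take $A\ge1$ so large that $q<\un u$ on $\ov{B^+_{2k}}$ and $q>\un u$ on $\p B_{4k}\cap\ov\H$. Note that $D^2q\ge I$.

Define $\un w$ on $\mathcal M$ by $\un w=(\un u-q)^+$ in $B^+_{4k}$ and $\un w=0$ elsewhere. Choose a smooth function $\varphi\ge\un w$ on $\mathcal M$ with $\varphi=\un w$ on $B_{2k}^+$. Choose a smooth function $\chi\ge0$ on $\mathcal M$ with $\chi=0$ on $B_k^+$ and $\chi=1$ outside $B_{k+1}^+$. For $N\ge1$ and $s\in[0,1]$, consider
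\begin{equation}\label{per}
\log\det D^2(q+w)=F:=N\chi(w-s\varphi)+(1-s)\log\det D^2q,\qquad w_t=0\text{ on }\p\mathcal M .
\end{equation}
Here $w$ is a function on $\mathcal M$, and $u=q+w$ is required to be convex on $\R^{n-1}\times[0,5k]$.

For $s=0$, the function $w=0$ is a solution. The linearized operator $L-N\chi$ with the Neumann condition is invertible. To solve \eqref{per} for $s=1$ by the method of continuity, it suffices to bound solutions a priori, uniformly in $s$.

The function $0$ is a subsolution, so $w\ge0$ by the strong maximum principle and Hopf's lemma. The inequality $D^2w\ge-D^2q$, periodicity and the boundary condition bound $\nabla w$. In particular, the image of a fundamental domain under $\nabla u$ is bounded. Thus
\begin{equation}\label{mass}
|\nabla w|\le C_k,\qquad\int_{\mathcal M}e^{N\chi(w-s\varphi)}\le C_k,
\end{equation}
with $C_k$ independent of $N$. These two inequalities bound $w$ from above.

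In the rest of this step, constants may depend on $k$ and $N$. We have $|F|+|\nabla F|\le C$ and $D^2F\ge-CI$. Since $Lw_t=F_t$, Lemma \ref{normal} bounds $w_{tt}$ on $\{t=0\}$. By reflection it also bounds $w_{tt}$ on $\{t=5k\}$.

Let $e$ be a coordinate vector. Differentiating the equation twice gives $L\log u_{ee}\ge F_{ee}/u_{ee}$. Hence
\begin{equation}\label{yau}
L(\log u_{ee}-w)\ge-\frac C{u_{ee}}+\sum_iu^{ii}-n .
\end{equation}
Consider a maximum point of $\log u_{ee}-w$ on $\mathcal M$. If $e=e_n$ and the point is on $\p\mathcal M$, then $u_{ee}\le C$ there. In all other cases the gradient of $\log u_{ee}-w$ vanishes at the point, because $u_{eet}=w_t=0$ on $\p\mathcal M$ for tangential $e$. The Hessian of this function is then nonpositive at the point. By \eqref{yau}, either $u_{ee}\le1$ or $\sum u^{ii}\le C$ there.

Since $c\le\det D^2u\le C$, we conclude that $cI\le D^2u\le CI$ everywhere. Higher estimates follow from (F5) and Schauder theory. So \eqref{per} has a smooth solution $w$ for $s=1$.

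\medskip\noindent
{\it Step 2: Comparison with the barriers.} In the set $\{\un w>w\}$, we have $q+\un w=\un u$ and $F\le0$. There $\un w-w$ is a subsolution of a linear elliptic equation without zero order term, and $(\un w-w)_t\ge0$ at $t=0$. The strong maximum principle and Hopf's lemma exclude a positive maximum. Hence $w\ge\un w$.

By \eqref{mass}, we can choose $N$ so large that $w\le\varphi+1/k$ on $\p B_{k+2}\cap\ov\H$. Let $u_k=q+w$. In $B^+_{k+2}$ we have $w\ge\varphi$, and so
$$\det D^2u_k\ge1>\det D^2\ov u .$$
At a local maximum of $u_k-\ov u$ in $B^+_{k+2}$, the gradient would vanish; on $\p\H$ this follows from $(u_k-\ov u)_t\ge0$. We would then have $D^2u_k\le D^2\ov u$ at that point, which is impossible. Thus $u_k$ is a smooth solution of the equation and the boundary condition in \eqref{NP} on $B_k^+$, and
$$\un u\le u_k\le\ov u+1/k\quad\text{in }B_k^+ .$$

\medskip\noindent
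{\it Step 3: The limit.} Convexity and $(u_k)_t\ge x_1$ bound $\nabla u_k$ on bounded sets. A subsequence converges locally uniformly on $\ov\H$ to a convex function $u$ with $\un u\le u\le\ov u$ and $\det D^2u=1$.

By (F1), $\{u\le\ell+2\}$ is bounded for every supporting plane $\ell$ of $u$. By compactness, the sets $O$ of Lemma \ref{normal} for $u_k$ are uniformly bounded when $x_0$ stays in a bounded set and $k$ is large. That lemma gives
\begin{equation}\label{lin}
0\le(u_k)_t-x_1\le Ct
\end{equation}
near each boundary point. Hence $u$ is a solution of \eqref{NP}. As in Section \ref{S2}, it is smooth in $\H$.

\medskip\noindent
{\it Step 4: Smoothness up to the boundary.} Let $x_0\in\p\H$, let $\nu$ be its first coordinate, and let $\ell_0$ be a supporting plane of $u$ at $x_0$ with $t$-slope $\nu$.

We claim that $x_1=\nu$ at every $x\in\p\H$ with $u(x)=\ell_0(x)$. The inequality $u\ge\ell_0$ gives $x_1\ge\nu$. For the reverse inequality, differentiate
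$$u\Big(\frac{x+x_0}2+te_n\Big)\le\frac12u(x)+\frac12u(x_0+2te_n)$$
at $t=0$, where equality holds.

Fix $\gamma>0$ so small that $\{u\le\ell_0+\gamma t+1\}$ is bounded. For small $\eps>0$, let
$$\eta=\ell_0+\gamma t+\eps-u_k .$$
For large $k$, the set $\{\eta>0\}$ is bounded independently of $k$ and $\eps$. By the claim, if $\eps$ is small and $k$ is large, then $\eta\le2\eps$ and $\eta_t\ge\gamma/2$ on $\{\eta>0\}\cap\p\H$.

Let $e$ be a coordinate vector, and put $J=\eta\,(u_k)_{ee}\exp(\eta_e^2/2)$. If $e$ is tangential, then on $\{\eta>0\}\cap\p\H$ we have
$$\p_t\log J=\frac{\eta_t}\eta+\eta_e\eta_{et}\ge\frac\gamma{4\eps}-C>0,$$
provided $\eps$ is small. So $J$ has no maximum there. If $e=e_n$, then $J$ is bounded on that set by \eqref{lin}. In both cases (F6) bounds $J$ in $\{\eta>0\}$.

Thus $cI\le D^2u_k\le CI$ in a fixed half-ball around $x_0$. By (F5) and Schauder theory, $u$ is smooth near $x_0$.
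\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
For $n=7$, Propositions \ref{barriers} and \ref{exist} give a solution $u\in C^\infty(\ov\H)$ with $u\le\ov u$. It grows at most linearly along the ray on which $\ov u$ is affine. A convex quadratic polynomial with Hessian determinant one grows quadratically along every ray, so $u$ is not such a polynomial. For $n>7$, add $\frac12|Z|^2$, where $Z\in\R^{n-7}$ denotes the additional tangential variables.
\end{proof}

\end{document}
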